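\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sinc}{sinc}

\title{The density of the sub-Riemannian Hausdorff volume:\\ short proofs and sharp regularity in corank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agrachev, Barilari and Boscain expressed the density of a smooth volume with respect to the spherical Hausdorff measure of a regular sub-Riemannian manifold through the volume of the nilpotent unit ball. In corank 1 they showed that this density is $\cC^3$, that it is $\cC^4$ along curves, and that it can fail to be $\cC^5$. We give short proofs of these results. The corank 1 argument uses no exponential map, no cut locus and no perturbation theory of eigenvalues. It also gives a stronger conclusion: the density is $\cC^4$ on the whole manifold, with locally Lipschitz fourth derivatives.
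\end{abstract}

\section{Introduction}

Throughout the paper $(M,\Delta,\mathbf g)$ is a sub-Riemannian manifold. Here $M$ is smooth, connected, orientable and $n$-dimensional, $\Delta$ is a bracket generating distribution of rank $k<n$, and $\mathbf g$ is a smooth scalar product on $\Delta$. Set $\Delta^0=0$, $\Delta^1=\Delta$ and $\Delta^{i+1}=\Delta^i+[\Delta^i,\Delta]$ for $i\ge1$. We assume that the structure is \emph{regular}, i.e.\ that each $\Delta^i$ has constant rank. These ranks form the \emph{growth vector}, and the structure has \emph{corank 1} if this vector is $(n-1,n)$.

By a theorem of Mitchell \cite{Mit}, the Hausdorff dimension of $M$ for the Carnot--Carath\'eodory distance is
\[
Q=\sum_{i\ge1} i\,(\dim\Delta^i_q-\dim\Delta^{i-1}_q).
\]
The spherical Hausdorff measure $\cS^Q$ is therefore a natural volume on $M$. Given a smooth volume $\mu$, two questions arise.
\begin{description}
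\item[Q1] Which function $f_{\mu\cS}$ satisfies $d\mu=f_{\mu\cS}\,d\cS^Q$?
\item[Q2] How many derivatives does this function have?
\end{description}
They originate in Montgomery's problem \cite{Mon} of deciding whether the Hausdorff volume is proportional to Popp's smooth volume $\cP$. Both were studied by Agrachev, Barilari and Boscain in \cite{ABB}. Their answer to \textbf{Q1} involves the unit ball $\wh B_q$ of the nilpotent approximation at $q$, and the Haar measure $\wh\mu_q$ that $\mu$ induces there (see Section \ref{s:nil}).

\begin{theorem}\label{t:density}
Let $\mu$ be a smooth volume on a regular sub-Riemannian manifold. The function
\[
f_{\mu\cS}(q):=2^{-Q}\,\wh\mu_q(\wh B_q)
\]
is positive and continuous, and $\mu(A)=\int_A f_{\mu\cS}\,d\cS^Q$ for every Borel set $A\subset M$.
\end{theorem}

Concerning \textbf{Q2}, they proved that in corank 1 the density is $\cC^3$, is $\cC^4$ on smooth curves, and for $n\ge5$ need not be $\cC^5$ \cite[Theorem 5]{ABB}. Their method does not decide whether it is $\cC^4$. We obtain their theorem in the following sharper form, where $\cC^{4,1}$ means $\cC^4$ with locally Lipschitz fourth derivatives.

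\begin{theorem}\label{t:reg}
$(i)$ On a regular sub-Riemannian manifold of corank 1, the density $f_{\mu\cS}$ is $\cC^{4,1}$ for every smooth volume $\mu$.

$(ii)$ In each dimension $n\ge5$ there is such a manifold on which $f_{\mu\cS}$ is not $\cC^5$, whatever the smooth volume $\mu$.
\end{theorem}

The answer given in \cite{ABB} to Montgomery's problem follows.

\begin{corollary}\label{c:popp}
If $n\le5$ and the growth vector is not $(4,5)$, then $f_{\cP\cS}$ is constant, and so every $f_{\mu\cS}$ is smooth. In each dimension $n\ge5$ there are structures for which $f_{\cP\cS}$ is not constant.
\end{corollary}

The main simplification concerns Theorem \ref{t:reg}. The only earlier proof of the corank 1 result that we know is the one in \cite{ABB}. It integrates the Hamiltonian system, determines the cut time, and computes the Jacobian of the exponential map. It then controls three derivatives by perturbation theory of eigenvalues, and calculates one-sided fourth and fifth derivatives along curves after an approximate diagonalization. Contact, quasi-contact and general structures are treated in turn.

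We replace all of this by two steps, which apply to every corank 1 structure at once.
\begin{itemize}
\item[-] We slice the nilpotent ball by vertical lines. Wirtinger's inequality gives the length of each slice, and a \emph{linear} change of variables then gives the volume (Proposition \ref{p:vol}). Up to a constant factor and a smooth term, the result is $\int_1^{a}F^2\,ds$, where $F$ is smooth and $a$ is a Lipschitz root of $F$.
\item[-] \emph{Every} integral of this form is $\cC^{4,1}$ in the parameters, by implicit differentiation (Lemma \ref{l:root}).
\end{itemize}

Some of the ingredients are known. The curves $\gamma_s$ of Section \ref{s:vol} are the classical geodesics of \cite{Gav,BGG}. Inequality \eqref{e:min} is a form of the lower bound for the distance that Li \cite{Li} proves on all step 2 groups, and we derive it as in Hurwitz's proof of the isoperimetric inequality. The idea that the vanishing of an integrand compensates for a nonsmooth limit of integration comes from \cite{ABB}, and was used in corank 2 in \cite{BG}. We have not found formula \eqref{e:vol}, Lemma \ref{l:root} or the $\cC^{4,1}$ conclusion in the literature.

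Theorem \ref{t:density} has been proved again and extended by Ghezzi and Jean \cite{GJ}; see also \cite[Chapter 20]{Book}. We keep the known strategy of comparing the measure of a small ball with its diameter, uniformly in the center, which also underlies Magnani's area formula \cite{Mag}. The required asymptotics are known as well \cite{DM,BJT}. They are deduced there from the uniform convergence of the rescaled distances. We only need almost everywhere convergence of the indicator functions of the rescaled balls. A single application of dominated convergence then gives the volume asymptotics, their uniformity and the continuity of the density. In particular we do not use the Ball-Box theorem, the tangent cone theorem, Mitchell's theorem or differentiation of measures.

The paper is organized as follows. Sections \ref{s:def} and \ref{s:nil} fix the notation and state the textbook facts on which we rely. Theorem \ref{t:density} is proved in Section \ref{s:density}, Theorem \ref{t:reg} in Section \ref{s:reg}, and Corollary \ref{c:popp} in Section \ref{s:popp}.

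\section{Basic definitions}\label{s:def}

\subsection{The distance}

Let $X_1,\dots,X_k$ be a local orthonormal frame of $\Delta$. A Lipschitz curve is \emph{horizontal} if $\dot\gamma=\sum_i u_iX_i(\gamma)$ almost everywhere. The function $u$ is its \emph{control} and $\int|u|\,dt$ is its \emph{length}. The distance $d$ is the infimum of the lengths of horizontal curves with given endpoints. We write $B(q,r)$ and $\overline B(q,r)$ for open and closed balls.

The Chow--Rashevsky theorem says that $d$ is finite and induces the topology of $M$. We also use the following step of its standard proof, which goes back to Krener \cite{Kre} (see \cite[Section 3.2]{Book}).
\begin{description}
\item[(F1)] Given $q$ and $\eta>0$, there are indices $i_1,\dots,i_n$ and $\tau\in\R^n$ with $\sum_j|\tau_j|<\eta$ such that the map $t\mapsto e^{t_nX_{i_n}}\circ\dots\circ e^{t_1X_{i_1}}(q)$ has invertible differential at $t=\tau$.
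\end{description}

\subsection{Measures}

A \emph{smooth volume} is the measure defined by a smooth nowhere vanishing $n$-form. The \emph{spherical Hausdorff measure} is $\cS^Q=\lim_{\eta\to0}\cS^Q_\eta$, where
\[
\cS^Q_\eta(A)=\inf\Big\{\sum_i(\diam B_i)^Q:\ A\subset\bigcup_iB_i,\ B_i\text{ balls},\ \diam B_i<\eta\Big\}.
\]
Our argument applies whether the balls are taken open or closed. We need the elementary covering lemma \cite[2.8.4]{Fed}.
\begin{description}
\item[(F2)] A family of balls with bounded positive radii in a separable metric space has a countable disjoint subfamily such that each ball of the family meets a ball of the subfamily with at least half its radius.
\end{description}

\section{The nilpotent approximation}\label{s:nil}

Brackets of vector fields make $\bigoplus_i\Delta^i_q/\Delta^{i-1}_q$ a graded nilpotent Lie algebra. The \emph{nilpotent approximation} at $q$ is the corresponding simply connected group, with the left-invariant structure defined by $(\Delta_q,\mathbf g_q)$. Its open unit ball centered at the identity is $\wh B_q$.

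Complete $X_1,\dots,X_k$ to a local frame $X_1,\dots,X_n$ of $TM$, where $X_j$ is an iterated bracket of length $w_j$ and the fields with $w_j\le i$ span $\Delta^i$. Then $Q=\sum_jw_j$. Set
\[
\Phi_q(x)=e^{x_1X_1+\dots+x_nX_n}(q),\qquad \delta_\eps x=(\eps^{w_1}x_1,\dots,\eps^{w_n}x_n).
\]
For $q$ near a given point, the maps $\Phi_q$ are charts on a common neighborhood of $0\in\R^n$. In these charts
\[
X_i=\sum_j c_{ij}(q,x)\,\partial_j,\qquad d\mu=\rho(q,x)\,dx,
\]
where $c_{ij}$ and $\rho>0$ are smooth in $(q,x)$. We use the standard fact that these coordinates are privileged, in the following form (see \cite{Bel}, \cite[Chapter 2]{Jean}, \cite[Section 2]{DM}).
\begin{description}
\item[(F3)] For $i\le k$ the fields
\[
X_i^{q,\eps}:=\sum_j\eps^{1-w_j}c_{ij}(q,\delta_\eps x)\,\partial_j
\]
have limits $X_i^{q,0}$ as $\eps\to0$. The limits form a left-invariant orthonormal frame of the nilpotent approximation at $q$, written in exponential coordinates.
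\end{description}
By Taylor's formula in $\eps$, the vector $X_i^{q,\eps}(x)$ is then smooth in $(q,\eps,x)$, also at $\eps=0$. For $\eps>0$, the map $\Phi_q\circ\delta_\eps$ sends $X_i^{q,\eps}$ to $\eps X_i$.

The $j$-th component of $X_i^{q,0}$ is a polynomial, homogeneous of degree $w_j-1$ for the dilations, so it involves only variables of weight less than $w_j$. Hence $\wh B_q$ is bounded, and the ball of radius $r$ is $\delta_r\wh B_q$. The \emph{induced volume} is the Haar measure $d\wh\mu_q=\rho(q,0)\,dx$.

\section{Proof of Theorem \ref{t:density}: the formula for the density}\label{s:density}

\subsection{Volume and diameter of small balls}

\begin{lemma}\label{l:balls}
The function $v(q)=\wh\mu_q(\wh B_q)$ is positive and continuous. Moreover, as $(q,r)\to(q_0,0^+)$,
\[
r^{-Q}\mu(B(q,r))\to v(q_0),\qquad r^{-1}\diam B(q,r)\to2 .
\]
\end{lemma}

\begin{proof}
$(i)$ \emph{Volume.} Write $p=(q,\eps)$ with $\eps\ge0$, and $p_0=(q_0,0)$. Let $B_p\subset\R^n$ be the set of endpoints of the trajectories
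\[
\dot x=\sum_{i\le k}u_iX_i^p(x),\qquad x(0)=0,\qquad \int_0^1|u|\,dt<1 .
\]
For $p=p_0$ they stay in the bounded set $\wh B_{q_0}$. By Gronwall's lemma, as $p\to p_0$ the trajectory for $p$ converges to the trajectory for $p_0$ with the same control, uniformly in $t$ and $u$. So for $p$ near $p_0$ all trajectories stay in one compact set. In particular, horizontal curves of length less than $\eps$ issuing from $q$ do not leave the chart, and $B(q,\eps)=\Phi_q(\delta_\eps B_p)$ when $\eps>0$. Therefore
\[
m(p):=\int_{B_p}\rho(q,\delta_\eps x)\,dx=
\begin{cases}\eps^{-Q}\mu(B(q,\eps)),&\eps>0,\\ v(q),&\eps=0.\end{cases}
\]
Since $\wh B_q$ is open, $v>0$. The other two claims about $v$ say that $m$ is continuous at $p_0$. By dominated convergence it suffices to prove that $\mathbf 1_{B_p}(x)\to\mathbf 1_{B_{p_0}}(x)$ for almost every $x$.

Let $\wh d$ be the distance of the nilpotent approximation at $q_0$. The sphere $\wh d(0,x)=1$ is negligible, because it lies in $\delta_\lambda B_{p_0}\setminus B_{p_0}$ for every $\lambda>1$. If $\wh d(0,x)>1$, then $x$ is outside the closure of $B_{p_0}$. By the convergence of trajectories, $x\notin B_p$ for $p$ near $p_0$.

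If $\wh d(0,x)<1$, choose $\eta>0$ with $\wh d(0,x)<1-2\eta$. Apply (F1) to the fields $X_i^{p_0}$ at the origin, and let $y$ be the point reached for $t=\tau$. Then $\wh d(y,x)<1-\eta$, so some control $u$ of length less than $1-\eta$ steers $y$ to $x$. Let $\Theta_p$ be the time 1 flow of $\sum_i u_iX_i^p$. The equation
\[
\Theta_p\circ e^{t_nX^p_{i_n}}\circ\dots\circ e^{t_1X^p_{i_1}}(0)=x
\]
holds at $(p,t)=(p_0,\tau)$, where the differential in $t$ is invertible. By the implicit function theorem, for $p$ near $p_0$ it has a solution with $\sum_j|t_j|<\eta$. Thus $x\in B_p$.

$(ii)$ \emph{Diameter.} Clearly $\diam B(q,r)\le2r$. Take a smooth function $\varphi$ with $X_1\varphi(q_0)=1$ and $X_i\varphi(q_0)=0$ for $2\le i\le k$. For $0<t<r$ the points $q_\pm=e^{\pm tX_1}(q)$ lie in $B(q,r)$, and
\[
\varphi(q_+)-\varphi(q_-)=2t\,(1+o(1))\qquad\text{as }(q,r)\to(q_0,0),
\]
uniformly in $t$. A horizontal curve of length $l\le2r$ issuing from $q_-$ stays close to $q_0$, so $\varphi$ varies along it by at most $l\,(1+o(1))$. Hence $d(q_-,q_+)\ge2t\,(1-o(1))$. Let $t\to r$.
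\end{proof}

\subsection{The covering argument}

Write $f=2^{-Q}v$. Fix $q_0\in M$ and $\lambda>1$, and set $c=f(q_0)$. Lemma \ref{l:balls} gives $r_0>0$ and a relatively compact open neighborhood $U$ of $q_0$ such that $\lambda^{-1}c\le f\le\lambda c$ on $U$ and
\begin{equation}\label{e:ball}
\lambda^{-1}c\,(2r)^Q\le\mu(B)\le\lambda c\,(\diam B)^Q
\end{equation}
for every ball $B$ with center in $U$ and radius $r<r_0$. This includes closed balls, since $B(q,r)\subset\overline B(q,r)\subset B(q,r')$ for all $r'>r$. We claim that for every open set $A\subset U$
\begin{equation}\label{e:comp}
\lambda^{-1}\mu(A)\le c\,\cS^Q(A)\le\lambda\,\mu(A).
\end{equation}

Let $K\subset A$ be compact. As $M$ is connected, the radius of a ball other than $M$ is at most its diameter. So \eqref{e:ball} applies to all balls of small enough diameter that meet $K$. Summing over a covering gives $\mu(K)\le\lambda c\,\cS^Q(K)$. The first inequality in \eqref{e:comp} follows by exhausting $A$.

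For the second, apply (F2) to the closed balls contained in $A$ with radius less than $\eta$, where $\eta<r_0$. We get disjoint balls $\overline B(q_i,r_i)$, and by \eqref{e:ball}
\[
c\sum_i(2r_i)^Q\le\lambda\,\mu(A)<\infty .
\]
A point of $A$ outside the first $N$ of these balls is the center of a ball of the family that misses all $N$. By (F2), it then lies in $\overline B(q_i,3r_i)$ for some $i>N$. Thus
\[
\cS^Q_{6\eta}(A)\le\sum_{i\le N}(2r_i)^Q+\sum_{i>N}(6r_i)^Q .
\]
(If open balls are required, enlarge the radii by a factor tending to 1.) Letting $N\to\infty$ and then $\eta\to0$ proves \eqref{e:comp}.

Both measures are now finite on $U$, hence outer regular, so \eqref{e:comp} holds for all Borel sets $A\subset U$. For these sets
\[
\lambda^{-2}\mu(A)\le\int_Af\,d\cS^Q\le\lambda^2\mu(A).
\]
Countably many neighborhoods $U$ cover $M$, so by additivity the same bounds hold for every Borel set. Letting $\lambda\to1$ proves Theorem \ref{t:density}.\qed

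\section{Proof of Theorem \ref{t:reg}: regularity in corank 1}\label{s:reg}

\subsection{The volume of the nilpotent ball}\label{s:vol}

Now let $k=n-1$. Define a skew-symmetric $k\times k$ matrix $L(q)$ by $[X_i,X_j]=L_{ji}X_n$ modulo $\Delta$. It is smooth in $q$ and never zero. The nilpotent approximation at $q$ is $\R^k\times\R$ with the orthonormal frame
\begin{equation}\label{e:frame}
\wh X_i=\partial_{x_i}+\tfrac12(Lx)_i\,\partial_z,\qquad i=1,\dots,k,
\end{equation}
where $L=L(q)$. If $V(L)$ denotes the Lebesgue measure of the unit ball of \eqref{e:frame}, then
\begin{equation}\label{e:red}
f_{\mu\cS}(q)=2^{-Q}\rho(q,0)\,V(L(q)).
\end{equation}
So we have to study the function $V$ on $\mathfrak{so}(k)\setminus\{0\}$.

A fixed $L\ne0$ is an orthogonal direct sum of blocks $\left(\begin{smallmatrix}0&-b_j\\ b_j&0\end{smallmatrix}\right)$ acting on planes, together with a zero acting on a line if $k$ is odd. We call the numbers $b_j\ge0$ its \emph{frequencies}. The largest one is the operator norm $\|L\|$. With $\sinc s=(\sin s)/s$, set
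\[
P(L,s)=\prod_j\sinc(b_js),\qquad a=a(L)=\frac{\pi}{\|L\|}.
\]

\begin{proposition}\label{p:vol}
Let $\kappa_k$ be the volume of the Euclidean unit ball of $\R^k$. For every $L\ne0$,
\begin{equation}\label{e:vol}
V(L)=\frac{\kappa_k}{k+2}\left(\frac1a+\int_0^a\frac{1-P(L,s)^2}{s^2}\,ds\right).
\end{equation}
\end{proposition}

\begin{proof}
For a Lipschitz curve $\gamma:[0,1]\to\R^k$ put
\[
E(\gamma)=\int_0^1|\dot\gamma|^2dt,\qquad Z(\gamma)=\frac12\int_0^1\langle L\gamma,\dot\gamma\rangle\,dt .
\]
By the Cauchy--Schwarz inequality and reparametrization at constant speed, the slice of the unit ball above $x\in\R^k$ is
\[
J_x=\{Z(\gamma):\ \gamma(0)=0,\ \gamma(1)=x,\ E(\gamma)<1\}.
\]
It is empty for $|x|\ge1$. It is an interval, being a continuous image of a convex set. It is symmetric about $0$, because replacing $\gamma(t)$ by $x-\gamma(1-t)$ preserves $E$ and changes the sign of $Z$.

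$(i)$ \emph{A quadratic inequality.} The matrix $T_s=\int_0^1e^{(2t-1)sL}dt$ acts as $\sinc(b_js)$ on the $j$-th plane and as $1$ on the remaining line, if any. Hence
\[
\det T_s=P(L,s)^2 .
\]
For $0\le s<a$ it is invertible, and $|T_s^{-1}x|\ge|x|$. For these $s$ define $\gamma_s$ by
\[
\gamma_s(0)=0,\qquad \dot\gamma_s(t)=e^{(2t-1)sL}\,T_s^{-1}x .
\]
Then $\gamma_s(1)=x$ and $\ddot\gamma_s=2sL\dot\gamma_s$. We abbreviate $E(s):=E(\gamma_s)=|T_s^{-1}x|^2$ and $Z(s):=Z(\gamma_s)$.

Any curve from $0$ to $x$ is $\gamma=\gamma_s+\xi$ with $\xi(0)=\xi(1)=0$. When we expand the quadratic form $E-4sZ$ at $\gamma_s+\xi$ and integrate by parts, the mixed term is $-2\int\langle\ddot\gamma_s-2sL\dot\gamma_s,\xi\rangle\,dt=0$. If $\xi_0$ is the mean of $\xi$, Wirtinger's inequality $\|\xi-\xi_0\|_{L^2}\le\frac1{2\pi}\|\dot\xi\|_{L^2}$ gives
\[
4sZ(\xi)=2s\int_0^1\langle L(\xi-\xi_0),\dot\xi\rangle\,dt\le\frac sa\,E(\xi)\le E(\xi).
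\]
So every curve $\gamma$ from $0$ to $x$ satisfies
\begin{equation}\label{e:min}
E(\gamma)-4sZ(\gamma)\ge E(s)-4sZ(s),\qquad 0\le s<a.
\end{equation}
In particular $s'\mapsto E(s')-4sZ(s')$ has a minimum at $s'=s$, whence $E'(s)=4sZ'(s)$ for $0<s<a$.

$(ii)$ \emph{The length of a slice.} Let $|x|<1$. Discarding a null set, we assume that $x$ has a nonzero component in a plane of largest frequency. Since $\sinc$ decreases from $1$ to $0$ on $[0,\pi]$, the function $E(s)$ increases strictly from $|x|^2$ to $+\infty$ on $[0,a)$. Define $\sigma$ by $E(\sigma)=1$.

Inequality \eqref{e:min} with $s=\sigma$ gives $\sup J_x\le Z(\sigma)$. Equality holds because $Z(s)\in J_x$ for $s<\sigma$. Thus $J_x$ has length $|J_x|=2Z(\sigma)$. As $Z(0)=0$ and $E(s)-|x|^2=O(s^2)$, an integration by parts yields
\[
2|J_x|=\int_0^\sigma\frac{E'(s)}s\,ds=\int_0^\sigma\frac{E(s)-|x|^2}{s^2}\,ds+\int_\sigma^\infty\frac{1-|x|^2}{s^2}\,ds .
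\]
In terms of $\psi(x)=\max(1-|x|^2,0)$, this reads
\begin{equation}\label{e:slice}
2|J_x|=\frac{\psi(x)}a+\int_0^a\frac{\psi(x)-\psi(T_s^{-1}x)}{s^2}\,ds .
\end{equation}
For $|x|\ge1$ both sides of \eqref{e:slice} vanish.

$(iii)$ \emph{Integration in $x$.} We have $\int_{\R^k}\psi=2\kappa_k/(k+2)$ and $\int_{\R^k}\psi(T_s^{-1}x)\,dx=P(L,s)^2\int_{\R^k}\psi$. The integrand in \eqref{e:slice} is nonnegative, so Tonelli's theorem applied to $V(L)=\int|J_x|\,dx$ gives \eqref{e:vol}.
\end{proof}

\begin{remark}
For $k=2$ and $b_1=1$, three integrations by parts turn \eqref{e:vol} into $\frac1{12}\big(1+2\pi\int_0^{2\pi}\sinc s\,ds\big)$. This is the volume of the Heisenberg ball found in \cite{ABB}.
\end{remark}

\subsection{Integrating a square up to a Lipschitz root}

\begin{lemma}\label{l:root}
Let $\Omega\subset\R^N$ be open and let $F(y,s)$ be smooth on $\Omega\times(0,\infty)$. Let $a:\Omega\to(0,\infty)$ be locally Lipschitz, with $F(y,a(y))=0$ for all $y$. Then
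\[
W(y)=\int_1^{a(y)}F(y,s)^2\,ds
\]
is $\cC^{4,1}$ on $\Omega$.
\end{lemma}

\begin{proof}
For a smooth function $u(y,s)$, write $u_i=\partial u/\partial y_i$ and $u_s=\partial u/\partial s$, and set
\[
\overline u(y)=u(y,a(y)),\qquad I[u](y)=\int_1^{a(y)}u(y,s)\,ds .
\]
Both $\overline u$ and $I[u]$ are locally Lipschitz.

Let $g=\overline{F_s}$ and $\Sigma=\{g=0\}$. Off $\Sigma$ the function $a$ is smooth, by the implicit function theorem. Put $\alpha_i=\partial_ia$ off $\Sigma$ and $\alpha_i=0$ on $\Sigma$. Since $a$ is locally Lipschitz, the $\alpha_i$ are locally bounded on $\Omega$. Moreover
\begin{equation}\label{e:impl}
\overline{F_i}=-g\,\alpha_i\qquad\text{on all of }\Omega .
\end{equation}
Off $\Sigma$ this is the chain rule. At $y\in\Sigma$ it follows from $0=F(y+te_i,a(y+te_i))=t\,\overline{F_i}(y)+O(t^2)$.

Let $\cA$ be the algebra of functions on $\Omega$ generated by the $\alpha_i$ and all the $\overline u$. Its elements are locally bounded on $\Omega$ and smooth off $\Sigma$. Off $\Sigma$, the chain rule and \eqref{e:impl} give
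\[
\partial_j\overline u=\overline{u_j}+\overline{u_s}\,\alpha_j,\qquad
g\,\partial_j\alpha_i=-\partial_j\overline{F_i}-\alpha_i\,\partial_jg .
\]
Hence $\partial_jg$, and $g\,\partial_jh$ for any $h\in\cA$, agree off $\Sigma$ with elements of $\cA$. We deduce three rules.

\smallskip
(a) \emph{The elements of $g\cA$ are locally Lipschitz.} Indeed $gh$ is continuous and vanishes on $\Sigma$. Off $\Sigma$ its partial derivatives agree with elements of $\cA$, which are locally bounded on $\Omega$. Apply the mean value theorem on a segment. If the segment meets $\Sigma$, apply it before the first and after the last point of $\Sigma$.

\smallskip
(b) \emph{The elements of $g^2\cA$ are $\cC^1$, with partial derivatives in $g\cA$.} Off $\Sigma$ we have $\partial_j(g^2h)=g\,(2h\,\partial_jg+g\,\partial_jh)=g\tilde h$ for some $\tilde h\in\cA$. At $y_0\in\Sigma$ we have $g^2h=O(|y-y_0|^2)$, so the derivative exists and is zero, as is $g\tilde h$.

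\smallskip
(c) \emph{If $\overline u\in g\cA$, then $I[u]$ is $\cC^1$ and $\partial_jI[u]=I[u_j]+\overline u\,\alpha_j$.} Off $\Sigma$ this is Leibniz's rule. At $y_0\in\Sigma$ we have $\overline u(y_0)=0$, so $\int_{a(y_0)}^{a(y)}u(y,s)\,ds=O(|y-y_0|^2)$ and the formula holds again. Its right-hand side is continuous by (a).

\smallskip
Now let $G=F^2$, and let $D^m$ stand for a partial derivative of order $m$ in $y$. The product rule, $\overline F=0$ and \eqref{e:impl} give
\[
\overline G=\overline{D^1G}=0,\qquad \overline{D^2G}\in g^2\cA,\qquad \overline{D^3G}\in g\cA .
\]
By (b) and (c) we can therefore differentiate $W=I[G]$ four times:
\[
D^1W=I[D^1G],\quad D^2W=I[D^2G],\quad D^3W\in I[D^3G]+g^2\cA,\quad D^4W\in I[D^4G]+g\cA .
\]
By (a), the fourth derivatives are locally Lipschitz.
\end{proof}

\subsection{The density is $\cC^{4,1}$}

The function $P$ is smooth on $\mathfrak{so}(k)\times\R$. Indeed, Euler's product for the sine gives
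\[
P(L,s)=\prod_{m\ge1}\prod_j\Big(1-\frac{b_j^2s^2}{\pi^2m^2}\Big)=\prod_{m\ge1}\det\Big(\mathrm{Id}+\frac{\mathrm i\,sL}{\pi m}\Big).
\]
Since $L$ has zero trace, each determinant is $1+O(m^{-2})$, locally uniformly for complex $s$ and complex skew-symmetric $L$. So the product is an entire function.

Set $F=P/s$ for $s>0$. Splitting the integral in \eqref{e:vol} at $s=1$, we get
\begin{equation}\label{e:split}
\frac{k+2}{\kappa_k}\,V(L)=1+\int_0^1\frac{1-P(L,s)^2}{s^2}\,ds-\int_1^{a(L)}F(L,s)^2\,ds .
\end{equation}
The first integral is smooth in $L$, because $P$ is even in $s$ and $P(L,0)=1$. The function $a(L)=\pi/\|L\|$ is locally Lipschitz on $\mathfrak{so}(k)\setminus\{0\}$, and $F(L,a(L))=0$. By Lemma \ref{l:root}, $V$ is $\cC^{4,1}$. Together with \eqref{e:red}, this proves Theorem \ref{t:reg}$(i)$.\qed

\begin{remark}
If the largest frequency of $L(q)$ is simple, then $a$ is a simple root of $F$ and is smooth near $L(q)$. By \eqref{e:split} the density is smooth near $q$, which recovers \cite[Proposition 6]{ABB}.
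\end{remark}

\subsection{A density that is not $\cC^5$}

Let $k\ge4$. Take the frame \eqref{e:frame} for the block-diagonal matrix whose first two frequencies are $1$ and whose other frequencies, if any, are $1/4$. On $M=\{(x,z):|x_1|<1/2\}$, declare orthonormal the frame obtained by replacing $\wh X_3$ with $(1+x_1)\wh X_3$, and take $X_n=\partial_z$. This structure has corank 1. Writing $t=x_1$, the frequencies of $L(q)$ are $1,\,1+t,\,1/4,\dots,1/4$.

We regard $F$ and $a$ as functions of $t$. Then $a(t)=\pi$ for $t\le0$ and $a(t)=\pi/(1+t)$ for $t>0$. If some $f_{\mu\cS}$ were $\cC^5$, then by \eqref{e:red} and \eqref{e:split} so would be
\[
R(t)=\int_{a(t)}^{\pi}F(t,s)^2\,ds .
\]
Since $R(t)=0$ for $t\le0$, this would force $R(t)=o(t^5)$. But near $(t,s)=(0,\pi)$ we have
\[
F(t,s)=u(t,s)\,(s-\pi)\Big(s-\frac\pi{1+t}\Big),
\]
with $u$ smooth and $u(0,\pi)\ne0$. Consequently
\[
R(t)\sim\frac{u(0,\pi)^2}{30}\,(\pi t)^5\qquad\text{as }t\to0^+ .
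\]
This contradiction proves Theorem \ref{t:reg}$(ii)$.\qed

\section{Proof of Corollary \ref{c:popp}: Popp's volume}\label{s:popp}

The second assertion follows from Theorem \ref{t:reg}$(ii)$. For the first, we recall the linear algebra of \cite{ABB}.

Popp's volume at $q$ is constructed from the graded Lie algebra $\fg=\fg_1\oplus\fg_2\oplus\cdots$ at $q$ and the scalar product on $\fg_1=\Delta_q$ \cite{Mon}. By Theorem \ref{t:density}, $f_{\cP\cS}(q)$ depends only on the isomorphism class of these data. It remains to check that the growth vector determines this class.
\begin{itemize}
\item[-] For $(2,3)$ and $(2,3,5)$ the algebra is free nilpotent.
\item[-] For $(3,4)$ and $(3,5)$ it is determined by the kernel of the bracket $\Lambda^2\R^3\to\fg_2$. This is a plane or a line, and $SO(3)$ acts transitively on the planes and on the lines of $\Lambda^2\R^3$.
\item[-] For $(2,3,4)$, $(2,3,4,5)$ and $(3,4,5)$ the layers after the first are lines. If $k=3$, some unit vector $e_3\in\fg_1$ commutes with $\fg_1$ and is therefore central. Choose orthonormal $e_1,e_2\in\fg_1$, orthogonal to $e_3$ if $k=3$, with $[e_2,\fg_2]=0$. The Jacobi identity gives $[e_2,\fg_3]=0$. So the vectors $(\operatorname{ad}e_1)^je_2$, $j\ge1$, span the higher layers, and the brackets that define them are the only nonzero ones.\qed
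\end{itemize}

\end{document}
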